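\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\title{An Optimal Separation of Arthur--Merlin and Merlin--Arthur\\
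Proofs in Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An untrusted prover can greatly reduce the number of samples needed to check a
property of a distribution. Since Chiesa and Gur introduced such proof systems,
it has been open whether a public random challenge (an Arthur--Merlin protocol)
gives any advantage over a proof written in advance (a Merlin--Arthur proof).
They showed that the advantage is at most quadratic.

We show that the quadratic gap is attained, up to logarithmic factors, by the
property of being a relabeling of an explicit distribution on $n$ elements. At
distance $\Theta(1/\log n)$, it has an Arthur--Merlin protocol with
$\tilde O(\sqrt n)$ samples and communication, while every Merlin--Arthur
verifier needs $n$ bits of proof or $\Omega(n/\log n)$ samples. For every
$\gamma>0$, we also obtain a lower bound of $n^{1-\gamma}$ at constant distance,
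and extend it to verifying the entropy and the distance to uniformity.
\end{abstract}

\section{Introduction}

Distribution testing~\cite{GR00,BFRSW00} asks how many independent samples from
an unknown distribution $\p$ on $[n]$ are needed to decide whether $\p$ has a
given property or is far from having it. Many of its central questions are
\emph{label-invariant}: the answer does not change when the domain is permuted.
Some of these questions are expensive. Estimating the entropy or the distance
to uniformity, for example, takes $\Theta(n/\log n)$ samples~\cite{VV11}.

Chiesa and Gur~\cite{CG18} proposed to lower this price with the help of a
prover, Merlin, who knows $\p$ but cannot be trusted. In a \emph{Merlin--Arthur}
(MA) system, he writes a proof which the verifier, Arthur, checks against
samples. In an \emph{Arthur--Merlin} (AM) protocol, he first receives a random
challenge. In a private-coin protocol, the challenge may also depend on Arthur's
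samples. We call the number of samples plus the number of bits communicated the
\emph{cost}. Herman and Rothblum~\cite{HR22,HR23} gave private-coin protocols of
cost $\tilde O(\sqrt n)$ for all label-invariant properties, and
Herman~\cite{Her24} gave public-coin protocols of cost $\tilde O(n^{2/3})$.

All these protocols are interactive. Private coins are known to
help~\cite{CG18}, but it has not been known whether a public challenge helps for
\emph{any} property. This question goes back to~\cite[Section~1.2]{CG18}, and
Du, Dwork, Tankala, and Zhang~\cite{DDTZ26} recently noted that there is still
no separation between MA and AM in this setting. (For properties of strings
under query access, Gur, Liu, and Rothblum~\cite{GLR18} proved an exponential
one.)

The obstacle lies in the available lower bound technique. A tester can simulate
an MA verifier with an $\ell$-bit proof and $s$ samples by trying every proof on
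the same $O(\ell s)$ samples. Hence $\ell s$ is at least of the order of the
testing complexity. However, the same simulation applies to AM
protocols~\cite{CG18}, so it cannot tell the two models apart. Moreover, $O(n)$
samples suffice to test any property at constant distance, so it cannot prove
that the cost exceeds the order of $\sqrt n$.

In this work we prove nearly linear lower bounds on the cost of MA verifiers,
and use them to separate the two models by as much as is possible. We start from
the idea behind the generalized uniformity tester of Batu and
Canonne~\cite{BC17}: collisions measure the low-order moments of a distribution,
and these moments certify that it is flat when they force a variance to be
small.

\subsection{Our Results}

Our first result is an AM protocol for label-invariant properties whose members
have no heavy elements. It assumes nothing about the input distribution.

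\begin{theorem}\label{thm:ub}
Let $\cP$ be a label-invariant property of distributions on $[n]$ such that
$\norm{\q}_\infty\le 2/n$ for all $\q\in\cP$, and let $\eps\in(0,1]$. Then $\cP$
has a two-message AM protocol at distance $\eps$ with $O(\sqrt n/\eps^4)$
samples and $O((\sqrt n+\eps^{-4})\log(n/\eps))$ bits of communication.
\end{theorem}

The separating property is of this kind. Let $M$ divide $n$, cut $[1,2]$ into
$M$ equal intervals, and denote their midpoints and endpoints by
\[
A=\Big\{1+\frac{2j-1}{2M}:1\le j\le M\Big\},\qquad
B=\Big\{1+\frac jM:0\le j\le M\Big\}.
\]
Let $\Gamma\subseteq A^n$ be the set of vectors in which each element of $A$
occurs exactly $n/M$ times. The \emph{staircase property} is
$\cS_{n,M}=\{x/\norm{x}_1:x\in\Gamma\}$. It consists of the relabelings of a
single distribution with $M$ equally spaced probability values.

\begin{theorem}\label{thm:lb}
There is an absolute constant $n_0$ for which the following holds. Let
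$n\ge n_0$ and $16\le k\le M\le n^{1/8}$ be integers, with $M$ dividing $n$. If
an MA verifier for $\cS_{n,M}$ at distance $1/(24M)$ takes at most
$n^{1-8/k}/(8k)$ samples, then its proof length is at least
\[
\frac n2\log_2\frac{M}{64k}.
\]
\end{theorem}

For comparison, $\lceil n\log_2M\rceil$ bits describe a member of $\cS_{n,M}$
completely, and Arthur can check that description with $O(M^2\sqrt n)$ samples
by identity testing~\cite{VV17}. When $M\ge(64k)^2$, the theorem says that no
proof is shorter than $\frac n4\log_2M$, even if Arthur takes
$n^{1-8/k}/(8k)$ samples. Together, the two theorems answer the question above.

\begin{corollary}\label{cor:sep}\leavevmode
\begin{enumerate}
\item For every $\gamma>0$ there are constants $M$ and $\eps>0$ such that, for
all large multiples $n$ of $M$, the property $\cS_{n,M}$ has an AM protocol of
cost $O(\sqrt n\log n)$ at distance $\eps$, while every MA verifier needs $n$
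bits of proof or $n^{1-\gamma}$ samples.
\item For every large power of two $n$ there are $M=\Theta(\log n)$ and
$\eps=\Theta(1/\log n)$ such that $\cS_{n,M}$ has an AM protocol of cost
$O(\sqrt n\log^4n)$ at distance $\eps$, while every MA verifier needs $n$ bits
of proof or $\Omega(n/\log n)$ samples.
\end{enumerate}
\end{corollary}

By the simulation of~\cite{CG18}, an AM protocol of cost $c$ yields a tester
with $O(c^2)$ samples and no proof. The second separation is therefore optimal
up to logarithmic factors. The lower bound also carries over to the two
quantities with which we began.

\begin{theorem}\label{thm:entropy}
For every $\gamma>0$ there are $\eps,c>0$ such that, for all large $n$, every MA
verifier for the entropy of a distribution on $[n]$ with additive accuracy
$\eps$ needs $cn$ bits of proof or $n^{1-\gamma}$ samples. The same holds for
the total variation distance to the uniform distribution on $[n]$.
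\end{theorem}

Thus no non-interactive system can verify these quantities to every constant
accuracy at cost $O(n^{0.99})$. In particular, the polynomial savings
of~\cite{HR22,HR23,Her24} require interaction. To our knowledge, the best
previous lower bounds on the MA cost of these tasks were of order $\sqrt n$.

\subsection{Overview and Techniques}

Batu and Canonne~\cite{BC17} observe that $\norm{\p}_3^3-\norm{\p}_2^4$ is the
variance of $\p_i$ when $i\sim\p$. They estimate it from collisions, and show
that if it is small then $\p$ is close to flat. Our protocol certifies in the
same way that $\p$ is flat on each of several classes named by Merlin. Arthur
sends about $\sqrt n$ uniformly random elements, and Merlin tags each with its
alleged probability. The mean squared error of the tags expands into three
terms. One depends only on the tags, one is linear in $\p$, and one is
approximated by $\norm{\p}_2^2/n$, \emph{because the elements are random}.
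Pairwise collisions therefore suffice. The use of tags checked through
collisions is due to Herman and Rothblum~\cite{HR22,HR23} and
Herman~\cite{Her24}. The bound on the probabilities in $\cP$ lets us avoid the
three-way collisions used in~\cite{Her24}.

Most of the work is in the lower bound. The one in~\cite{BC17} rests on the
principle, formalized by Valiant~\cite{Val11}, that a symmetric tester with few
samples sees only low-order moments. Once a proof is fixed, the verifier is no
longer symmetric, and the set of distributions it accepts can be arbitrary. We
prove a version of the principle that survives this. Given any test and any
finite family of inputs, there is a large subfamily around which the acceptance
probability is very close to one \emph{low-degree polynomial} in the
probabilities (Lemma~\ref{lem:poly}).

To find the subfamily, we put a prior on the inputs that maximizes its entropy
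minus twice the information revealed by a sample. At the maximum, the sample
satisfies a dimension-free Poincar\'e inequality, which we iterate. The link
between such functionals and maximal correlation is known~\cite{AGKN13}. The idea
of giving up some entropy to gain concentration appears in work of
Austin~\cite{Aus18}, and iterated Poincar\'e inequalities are standard in
higher-order concentration~\cite{BGS19}.

We then count. A short proof is accepted for many points of the grid $A^n$. In
the grid cell around each of them, we move to a point of nearly maximal
acceptance probability. If half of its coordinates lie on the boundary of the
cell, this point is far from every staircase, and soundness fails. Otherwise it
is a critical point of our polynomial on a face of dimension more than $n/2$. By
B\'ezout's theorem there are too few such critical points to serve all the
cells. This way of counting follows Milnor~\cite{Mil64}, Warren~\cite{War68},
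and the covering bounds for semialgebraic sets in~\cite{YC04}. To pass from the
test to the polynomial, we use a continuous form of the isolation
lemma~\cite{MVV87}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the definitions, the results we quote, and
three structural lemmas. Theorem~\ref{thm:ub} is proved in
Section~\ref{sec:ub}. Theorem~\ref{thm:lb}, Corollary~\ref{cor:sep}, and
Theorem~\ref{thm:entropy} are proved in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

A \emph{property} is a nonempty set $\cP$ of distributions on $[n]$. We write
$\dtv(\p,\q)=\frac12\norm{\p-\q}_1$, and call $\p$ \emph{$\eps$-far} from $\cP$
if $\dtv(\p,\q)\ge\eps$ for all $\q\in\cP$. Entropy $H$, mutual information $I$,
and relative entropy $\KL$ are in nats.

An \emph{MA verifier} for $\cP$ at distance $\eps$ is a randomized algorithm
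that receives a proof $\pi\in\{0,1\}^\ell$ and at most $s$ independent samples
from $\p$. It must satisfy two conditions.
\begin{enumerate}
\item If $\p\in\cP$, some proof is accepted with probability at least $2/3$.
\item If $\p$ is $\eps$-far from $\cP$, every proof is accepted with probability
at most $1/3$.
\end{enumerate}
We do not restrict its running time. A verifier for a quantity $\Phi(\p)$ with
\emph{accuracy} $\eps$ is also given a claimed value $\theta$. It must satisfy
the first condition when $\Phi(\p)=\theta$, and the second when
$|\Phi(\p)-\theta|\ge\eps$.

In a \emph{two-message AM protocol}, Arthur sends a uniformly random element of
a fixed finite set and Merlin replies. Arthur then draws his samples and
decides. The two conditions are the same, with strategies of Merlin in place of
proofs.

For a real vector $u$, let $F_u(\theta)$ be the fraction of its coordinates that
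are at most $\theta$. For vectors $u,v$ of possibly different lengths, let
$W(u,v)=\int|F_u-F_v|$. This is the Wasserstein distance between their empirical
distributions. It satisfies the triangle inequality and bounds the difference of
the means. If both vectors have length $m$, it is the minimum of
$\frac1m\norm{u-v'}_1$ over all rearrangements $v'$ of $v$. So, for
label-invariant $\cP$,
\begin{equation}\label{eq:W}
\p\text{ is $\eps$-far from }\cP
\iff W(n\p,n\q)\ge2\eps\text{ for all }\q\in\cP .
\end{equation}

For $x\in(0,\infty)^n$, let $\Poi(x)$ be the law on $\N^n$ of independent Poisson
variables with means $x_1,\dots,x_n$. We write $\E_x$ and $\Var_x$ for
expectation and variance under it. For $h\colon\N^n\to\R$, let
$D_ih(K)=h(K+e_i)-h(K)$. For a tuple $\ii\in[n]^j$, let
$D_\ii=D_{i_1}\cdots D_{i_j}$ and $x_\ii=x_{i_1}\cdots x_{i_j}$. A \emph{test of
rate $\sigma$} is a function
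\[
f(x)=\E_{\sigma x}\,\varphi,\qquad\text{where }\varphi\colon\N^n\to[0,1].
\]

\subsection{Useful results from previous work}

The first fact is Parseval's identity for Charlier polynomials, in the form
given by Last and Penrose.

\begin{fact}[{\cite[Theorem~1.1]{LP11}}, for a finite space]\label{fact:parseval}
Let $h\colon\N^n\to\R$ have polynomial growth and let $x\in(0,\infty)^n$. Then
\[
\E_x h^2=\sum_{j\ge0}w_j(h,x),\qquad\text{where }
w_j(h,x)=\frac1{j!}\sum_{\ii\in[n]^j}x_\ii\,(\E_xD_\ii h)^2
\]
and $w_0(h,x)=(\E_xh)^2$.
\end{fact}

Applying this to each $D_\ii h$ with $\ii\in[n]^k$, and summing, gives
\begin{equation}\label{eq:higher}
\sum_{\ii\in[n]^k}x_\ii\,\E_x(D_\ii h)^2
=\sum_{j\ge k}\frac{j!}{(j-k)!}\,w_j(h,x).
\end{equation}
The case $k=1$ yields the Poisson Poincar\'e inequality
\begin{equation}\label{eq:poipoincare}
\Var_x h\le\sum_{i=1}^nx_i\,\E_x(D_ih)^2 .
\end{equation}
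We also use the identity $\frac{\partial}{\partial x_i}\E_xh=\E_xD_ih$, which
follows by differentiating the Poisson weights.

\begin{fact}[B\'ezout; see {\cite[Section~11.5]{BCR98}}]\label{fact:bezout}
A system of $d$ real polynomial equations of degree at most $k$ in $d$ variables
has at most $k^d$ real solutions at which its Jacobian is nonsingular.
\end{fact}

\begin{fact}[Sard's theorem, applied to the gradient]\label{fact:sard}
Let $P\colon\R^d\to\R$ be smooth. For almost every $b\in\R^d$, the function
$y\mapsto P(y)+\langle b,y\rangle$ has a nonsingular Hessian at each of its
critical points.
\end{fact}

\subsection{Some structural results}

The first lemma turns a small variance into a small $\ell_1$ error. To limit the
influence of heavy elements, we replace the square by the Huber function
\[
G(z)=\begin{cases}z^2&\text{if }0\le z\le3,\\ 6z-9&\text{if }z>3.\end{cases}
\]
Note that $0\le G(z)\le\min(z^2,6z)$.

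\begin{lemma}\label{lem:robust}
Let $z\in[0,\infty)^m$ and $t\in[0,2]^m$, and set
$\beta=\frac1m\sum_i\big(G(z_i)-2t_iz_i+t_i^2\big)$. Then $\beta\ge0$ and
$\frac1m\norm{z-t}_1\le\sqrt\beta+\beta$.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the $i$th summand. If $z_i\le3$, then $\beta_i=(z_i-t_i)^2$. If
$z_i>3$, then, since $3-t_i\ge1$,
\[
\beta_i=(3-t_i)^2+2(3-t_i)(z_i-3)\ge z_i-t_i>0 .
\]
In both cases $|z_i-t_i|\le\sqrt{\beta_i}+\beta_i$. Average over $i$ and use the
concavity of the square root.
\end{proof}

The second lemma says that any finite family of Poisson laws has a high-entropy
mixture satisfying an inequality like~\eqref{eq:poipoincare}.

\begin{lemma}\label{lem:reweight}
Let $(z^\tau)_{\tau\in T}$ be a nonempty finite family of points of $[1,2]^n$,
not necessarily distinct. There is a distribution $\mu$ on $T$ with
$H(\mu)\ge\ln|T|-n$ and the following property. If $\Theta\sim\mu$ and
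$K\sim\Poi(z^\Theta)$, then every $h\colon\N^n\to\R$ of polynomial growth
satisfies
\begin{equation}\label{eq:poincare}
\Var h(K)\le4\sum_{i=1}^n\E\,(D_ih(K))^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ maximize the continuous function $\Psi(\mu)=H(\Theta)-2I(\Theta;K)$
over all distributions on $T$. For every prior,
\[
I(\Theta;K)\le\max_\tau\KL\big(\Poi(z^\tau)\,\|\,\Poi(1,\dots,1)\big)
\le(2\ln2-1)\,n\le n/2 .
\]
Comparing with the uniform prior gives $H(\mu)\ge\Psi(\mu)\ge\ln|T|-n$.

Let $\xi\colon T\to\R$ satisfy $\E\,\xi(\Theta)=0$, and let
$\hat\xi(K)=\E[\xi(\Theta)\mid K]$. Both functions are bounded. For small $|t|$,
the vector $\mu_t=(1+t\xi)\mu$ is a distribution. If $L$ is the law of $K$ under
$\mu$, its law under $\mu_t$ is $L_t=(1+t\hat\xi)L$. Summing over the support of
$\mu$, we have
\[
\Psi(\mu_t)=\sum_\tau\mu_t(\tau)\Big(\ln\frac1{\mu(\tau)}
-2\KL\big(\Poi(z^\tau)\,\|\,L\big)\Big)-\KL(\mu_t\|\mu)+2\KL(L_t\|L).
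\]
The sum is affine in $t$, and the last two terms add up to
$\frac{t^2}2(2\E\hat\xi^2-\E\xi^2)+O(|t|^3)$. Since $t=0$ is a maximum,
\[
\E\hat\xi^2\le\tfrac12\E\xi^2 .
\]
Now take $\xi(\Theta)=\E[h(K)\mid\Theta]-\E h(K)$. By Cauchy--Schwarz,
\[
\E\xi^2=\E\big[\hat\xi(K)\,(h(K)-\E h(K))\big]
\le\sqrt{\tfrac12\E\xi^2\cdot\Var h(K)},
\]
so $\E\xi^2\le\frac12\Var h(K)$. The law of total variance then gives
$\Var h(K)\le2\,\E\Var(h(K)\mid\Theta)$. Finally,
apply~\eqref{eq:poipoincare} at $z^\Theta$, whose coordinates are at most $2$.
\end{proof}

The third lemma shows that a small random linear term confines the
near-maximizers of a function to a set of small diameter.

\begin{lemma}\label{lem:isolate}
Let $Q\subseteq[1,2]^n$ be nonempty and compact, let $f\colon Q\to\R$ be
continuous, and let $\alpha>0$ and $\Delta=\alpha/(36n^2)$. Draw $a$ uniformly
from $[0,\alpha]^n$ and set $g(y)=f(y)+\langle a,y\rangle$. With probability at
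least $1/2$, the set $\{y\in Q:g(y)\ge\max_Qg-\Delta\}$ has Euclidean diameter
less than $1$.
\end{lemma}

\begin{proof}
The function $\psi(a)=\max_{y\in Q}(f(y)+\langle a,y\rangle)$ is convex on
$\R^n$. Put $\delta=\alpha/(6n)$. If $y$ and $y'$ belong to the set in the
statement, then
\[
\psi(a+\delta e_i)\ge\psi(a)-\Delta+\delta y_i,\qquad
\psi(a-\delta e_i)\ge\psi(a)-\Delta-\delta y'_i .
\]
Adding these, and using the symmetry between $y$ and $y'$, we get
\[
|y_i-y'_i|\le\rho_i(a):=
\frac{\psi(a+\delta e_i)+\psi(a-\delta e_i)-2\psi(a)+2\Delta}{\delta}.
\]
Fix all coordinates of $a$ except $a_i$, and let
$\chi(a_i)=\psi(a+\delta e_i)-\psi(a)$. As $Q\subseteq[1,2]^n$, we have
$\delta\le\chi\le2\delta$ everywhere. Hence
\[
\int_0^\alpha\big(\chi(t)-\chi(t-\delta)\big)\,dt
=\int_{\alpha-\delta}^\alpha\chi-\int_{-\delta}^0\chi\le\delta^2 .
\]
It follows that $\E\rho_i\le\delta/\alpha+2\Delta/\delta=1/(2n)$. By Markov's
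inequality, $\sum_i\rho_i<1$ with probability at least $1/2$. This sum bounds
the diameter.
\end{proof}

\section{The Upper Bound}\label{sec:ub}

We write $z=n\p$ for the rescaled input and
$\nu=\frac1n\sum_iz_i^2=n\norm{\p}_2^2$ for its second moment. The protocol is
Algorithm~\ref{alg:am}, in which $C$ is a sufficiently large absolute constant.
The statistic $U$ estimates $\nu$, and $V$ estimates the correlation between
Merlin's tags and the true values.

\begin{algorithm}[H]
\caption{Verifying a label-invariant property $\cP$ at distance $\eps$}
\label{alg:am}
\begin{algorithmic}[1]
\State Set $\eta=\eps^2/100$, $m=\min\{n,\lceil C(\sqrt n+\eps^{-4})\rceil\}$,
and $s=\lceil C\sqrt n/\eps^4\rceil$.
\State Arthur sends a uniformly random set $J\subseteq[n]$ of size $m$.
\State Merlin sends tags $t=(t_i)_{i\in J}$, each a multiple of $\eta$ in
$[0,2]$.
\State Arthur draws samples $X_1,\dots,X_s$ and computes
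\[
U=\frac{n}{\binom s2}\,\#\{j<j':X_j=X_{j'}\},\qquad
V=\frac n{ms}\sum_{j:\,X_j\in J}t_{X_j},\qquad
Y=U-2V+\frac1m\sum_{i\in J}t_i^2 .
\]
\State Arthur accepts if and only if $U\le3$, $Y\le5\eta$, and
$W(t,n\q)\le\eps$ for some $\q\in\cP$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The sample and communication bounds follow from the choice of $s$, $m$, and
$\eta$. We first show that the estimates are accurate, and then prove
completeness and soundness.

As in~\cite{GR00,BC17}, the number of collisions has mean
$\binom s2\norm{\p}_2^2$. Disjoint pairs of samples are independent, so its
variance is at most $\binom s2\norm{\p}_2^2+6\binom s3\norm{\p}_3^3$. Using
$\norm{\p}_3\le\norm{\p}_2$ and $\norm{\p}_2\ge n^{-1/2}$, we obtain
\[
\Var U/\nu^2=O(n/s^2+\sqrt n/s)=O(\eps^4/C).
\]
Thus $|U-\nu|\le\eta\nu/4$ with probability at least $0.99$. If $\nu>4$, this
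event forces $U>3$, and Arthur rejects. Since members of $\cP$ have $\nu\le2$,
it remains to treat the case $\nu\le4$.

Fix any strategy of Merlin. We claim that the following hold simultaneously with
probability at least $0.96$:
\begin{enumerate}
\item[(a)] $|U-\nu|\le\eta$;
\item[(b)] $\big|\frac1m\sum_{i\in J}G(z_i)-\frac1n\sum_{i=1}^nG(z_i)\big|\le\eta$;
\item[(c)] $W(z_J,z)\le\eps/2$, where $z_J=(z_i)_{i\in J}$;
\item[(d)] $\big|V-\frac1m\sum_{i\in J}t_iz_i\big|\le\eta$.
\end{enumerate}
We have just seen that (a) fails with probability at most $0.01$. Items (b) and
(c) are trivial if $m=n$. Otherwise $m\ge C\eps^{-4}$, and we use that sampling
without replacement does not increase the variance of an average. As
$G(z_i)\le6z_i$, the average over $J$ in (b) has variance at most
$36\nu/m\le144/m$. For (c), Markov's inequality gives
$1-F_z(\theta)\le4/\theta^2$ for $\theta>0$. Therefore
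\[
\E\,W(z_J,z)\le\int_0^\infty
\min\Big(\frac1{2\sqrt m},\frac8{\theta^2}\Big)\,d\theta=4m^{-1/4}.
\]
For large $C$, each of (b) and (c) thus fails with probability at most $0.01$.

For (d), fix a set $J$ satisfying (c) and fix Merlin's reply. The coordinates of
$z$ have mean $1$, so (c) gives $\frac1m\sum_{i\in J}z_i\le2$, that is,
$\p(J)\le2m/n$. Then $\E V=\frac1m\sum_{i\in J}t_iz_i$ and, since
$m\ge\sqrt n$,
\[
\Var V\le\frac{n^2}{m^2s}\cdot4\,\p(J)\le\frac{8n}{ms}\le\frac{8\eps^4}{C}.
\]
So (d) fails with conditional probability at most $0.01$, which proves the
claim.

Assume (a)--(d), and let $\beta$ be the quantity of Lemma~\ref{lem:robust} for
$z_J$ and $t$. Then
\begin{equation}\label{eq:Y}
|Y-\beta-\zeta|\le4\eta,\qquad\text{where }
\zeta=\frac1n\sum_{i=1}^n\big(z_i^2-G(z_i)\big)\ge0 .
\end{equation}

\emph{Completeness.} Let $\p\in\cP$, and let Merlin round each $z_i$ down to a
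multiple of $\eta$. All $z_i$ are at most $2$, so $\zeta=0$ and
$\beta\le\eta^2$. Hence $Y\le5\eta$. Also $U\le2+\eta\le3$ and
$W(t,n\p)\le\eta+\eps/2\le\eps$. Arthur accepts.

\emph{Soundness.} Suppose that Arthur accepts, with $\q\in\cP$ as in his last
check. By~\eqref{eq:Y} we have $\beta\le9\eta$, and Lemma~\ref{lem:robust} gives
$W(z_J,t)\le3\sqrt\eta+9\eta<\eps/2$. Therefore
\[
W(n\p,n\q)\le W(z,z_J)+W(z_J,t)+W(t,n\q)<2\eps .
\]
By~\eqref{eq:W}, $\p$ is not $\eps$-far from $\cP$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

We prove Theorem~\ref{thm:lb} in a stronger form, which we need for
Theorem~\ref{thm:entropy}. Let $\Lambda=\frac23A$. Every $x\in\Gamma$ has
$\norm{x}_1=3n/2$, so $n\q\in\Lambda^n$ for all $\q\in\cS_{n,M}$. Let
$\cN_{n,M}$ be the set of distributions $\p$ on $[n]$ with
\[
n\p\in[1/2,3/2]^n\qquad\text{and}\qquad
\frac1n\sum_{i=1}^n\dist(n\p_i,\Lambda)\ge\frac1{12M}.
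\]
Every such $\p$ is $\frac1{24M}$-far from $\cS_{n,M}$. Theorem~\ref{thm:lb} is
therefore a consequence of the following.

\begin{theorem}\label{thm:promise}
There is an absolute constant $n_0$ for which the following holds. Let
$n\ge n_0$ and $16\le k\le M\le n^{1/8}$ be integers, with $M$ dividing $n$.
Suppose that an MA verifier with $s\le n^{1-8/k}/(8k)$ samples is complete on
$\cS_{n,M}$ and sound on $\cN_{n,M}$. Then its proof length satisfies
$\ell\ge\frac n2\log_2\frac M{64k}$.
\end{theorem}

\subsection{Approximating a test by a polynomial}

\begin{lemma}\label{lem:poly}
Let $f$ be a test of rate $\sigma\le1/2$, let $k\ge1$, and let
$(z^\tau)_{\tau\in T}$ be a nonempty finite family in $[1,2]^n$. There are a
distribution $\mu$ on $T$ with $H(\mu)\ge\ln|T|-n$ and a polynomial $P$ of total
degree less than $k$ such that
\[
\E_{\Theta\sim\mu}\Big[
\sup_{y\in[1,2]^n,\ \norm{y-z^\Theta}_2\le1}\big(f(y)-P(y)\big)^2\Big]
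\le e\,(8k\sigma)^k .
\]
\end{lemma}

\begin{proof}
Take $\mu$, $\Theta$, and $K$ from Lemma~\ref{lem:reweight}, and write
$f(x)=\E_{\sigma x}\varphi$. For $v\in\N^n$, let $h(v)$ be the expectation of
$\varphi(v')$, where the $v'_i\sim\mathrm{Bin}(v_i,\sigma)$ are independent. By
Poisson thinning, $\E_xh=f(x)$ for all $x\in(0,\infty)^n$.

We first show that the $k$th differences of $h$ are small. Differentiating
$\E_xh=\E_{\sigma x}\varphi$ gives
$\E_xD_\ii h=\sigma^j\,\E_{\sigma x}D_\ii\varphi$ for $\ii\in[n]^j$. Hence
$w_j(h,x)=\sigma^jw_j(\varphi,\sigma x)$. By Fact~\ref{fact:parseval},
$\sum_jw_j(\varphi,\sigma x)\le1$. Moreover
$\binom jk\sigma^j\le(2\sigma)^j\le(2\sigma)^k$ for $j\ge k$. For
$x\in[1,2]^n$ we have $x_\ii\ge1$, so~\eqref{eq:higher} gives
\begin{equation}\label{eq:smalldiff}
\sum_{\ii\in[n]^k}\E_x(D_\ii h)^2
\le k!\sum_{j\ge k}\binom jk\sigma^jw_j(\varphi,\sigma x)\le k!\,(2\sigma)^k .
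\end{equation}

Next, we choose a polynomial $h_0$ of degree less than $k$ such that
\begin{equation}\label{eq:match}
\E\,D_1^{m_1}\cdots D_n^{m_n}(h-h_0)(K)=0
\qquad\text{whenever }m_1+\dots+m_n<k .
\end{equation}
This is a square linear system in the coefficients of $h_0$. To see that it is
nonsingular, take a nonzero polynomial of degree less than $k$, and let
$(m_1,\dots,m_n)$ be the exponent of one of its monomials of highest degree.
Then $D_1^{m_1}\cdots D_n^{m_n}$ maps the polynomial to a nonzero constant, so
the polynomial is not in the kernel.

Let $r=h-h_0$. By~\eqref{eq:match}, $D_\ii r(K)$ has mean zero for every tuple
$\ii$ of length less than $k$, including the empty one. Its second moment is
thus its variance, and we can apply~\eqref{eq:poincare} $k$ times in succession.
The $k$th differences of $h_0$ vanish, so~\eqref{eq:smalldiff} yields
\[
\E\,r(K)^2\le4^k\sum_{\ii\in[n]^k}\E\,(D_\ii h(K))^2
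\le4^kk!\,(2\sigma)^k\le(8k\sigma)^k .
\]

Set $P(y)=\E_yh_0$. The $j$th moment of a Poisson variable is a polynomial of
degree $j$ in its mean, so $P$ is a polynomial of degree less than $k$. Let
$y,z\in[1,2]^n$ with $\norm{y-z}_2\le1$. Under $\Poi(z)$, the likelihood ratio
of $\Poi(y)$ to $\Poi(z)$ has second moment
$\exp\big(\sum_i(y_i-z_i)^2/z_i\big)\le e$. By Cauchy--Schwarz,
\[
\big(f(y)-P(y)\big)^2=(\E_yr)^2\le e\,\E_zr^2 .
\]
Take the supremum over $y$, put $z=z^\Theta$, and average over $\Theta$.
\end{proof}

\subsection{Moving off the grid}

The next lemma shows that a test accepting many points of $A^n$ also accepts a
point far from $A^n$.

\begin{lemma}\label{lem:round}
Let $n\ge10^8$ and $2\le k\le M$, and let $f$ be a test of rate
$\sigma=n^{-8/k}/(8k)$. Suppose that $f\ge3/5$ on a set $Z\subseteq A^n$ with
\[
|Z|>4M\,(60kM)^{n/2}.
\]
Then some $y\in[1,2]^n$ with $f(y)\ge1/2$ has at least $n/2$ coordinates in $B$.
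\end{lemma}

\begin{proof}
For $x\in A^n$, let $Q_x=\prod_i[x_i-\frac1{2M},x_i+\frac1{2M}]$ be its cell. A
coordinate of a point of $Q_x$ belongs to $B$ exactly when it is an endpoint of
the corresponding interval. Let $\alpha=1/(20n)$ and
$\Delta=\alpha/(36n^2)=1/(720n^3)$.

\medskip\noindent\emph{Isolating the maxima.}
Apply Lemma~\ref{lem:isolate} to each cell and average. We obtain one vector
$a\in[0,\alpha]^n$ and a set $T\subseteq Z$ with $|T|\ge|Z|/2$ such that, for
$g(y)=f(y)+\langle a,y\rangle$ and every $x\in T$, the set
\[
O_x=\{y\in Q_x:g(y)\ge\max\nolimits_{Q_x}g-\Delta\}
\]
has diameter less than $1$. For $x\in T$, let $z^x$ maximize $g$ on $Q_x$, and
let $Q'_x=\{y\in Q_x:\norm{y-z^x}_2\le1\}$.

\medskip\noindent\emph{Passing to a polynomial.}
Apply Lemma~\ref{lem:poly} to the family $(z^x)_{x\in T}$ to get $\mu$ and $P$.
Let $T'$ be the set of $x\in T$ such that $|f-P|\le\Delta/4$ on all of $Q'_x$.
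Since $(8k\sigma)^k=n^{-8}$, Markov's inequality gives
\[
\mu(T\setminus T')\le\frac{16e\,n^{-8}}{\Delta^2}
=\frac{16e\cdot720^2}{n^2}\le\frac1n .
\]
Conditioning on membership in $T'$, and using $|T|\le M^n$, we get
\[
\ln|T|-n\le H(\mu)\le\ln2+\ln|T'|+\tfrac1n\ln|T|\le\ln(2M|T'|).
\]
Consequently
\begin{equation}\label{eq:large}
|Z|\le4Me^n\,|T'| .
\end{equation}

Call a \emph{flat} an affine subspace of $\R^n$ obtained by leaving a nonempty
set $J$ of coordinates free and fixing each other coordinate to a value in $B$.
There are finitely many flats. By Fact~\ref{fact:sard}, for almost every
$b\in\R^n$, the restriction of
\[
R(y)=P(y)+\langle a+b,y\rangle
\]
to every flat has a nonsingular Hessian at each of its critical points. Choose
such a $b$, small enough that $|g-R|\le\Delta/3$ on $Q'_x$ for all $x\in T'$.
By Fact~\ref{fact:bezout}, the restriction of $R$ to a flat of dimension $d$ has
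at most $k^d$ critical points.

For $x\in T'$, let $y^x$ maximize $R$ on $Q'_x$. Then
\[
g(y^x)\ge R(y^x)-\Delta/3\ge R(z^x)-\Delta/3\ge g(z^x)-2\Delta/3,
\]
so $y^x\in O_x$. This has two consequences. First, $\norm{y^x-z^x}_2<1$, so the
ball constraint is slack and $y^x$ is a local maximum of $R$ on $Q_x$. Second,
$g(y^x)\ge g(x)-\Delta$, and hence
\[
f(y^x)\ge f(x)-\Delta-|\langle a,y^x-x\rangle|
\ge\tfrac35-\Delta-\tfrac1{40}\ge\tfrac12 .
\]

\medskip\noindent\emph{Counting.}
Suppose that the conclusion of the lemma fails. Then for every $x\in T'$, the
set $J_x=\{i:y^x_i\notin B\}$ has more than $n/2$ elements. The coordinates in
$J_x$ can be moved in both directions within $Q_x$. So $y^x$ is a critical point
of the restriction of $R$ to the flat through $y^x$ with free coordinates $J_x$.

We can now specify $x$ as follows. We give the set $J_x$. For each $i\notin J_x$
we give the pair $(x_i,y^x_i)$, for which there are $2M$ possibilities. This
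determines the flat, and we say which of its at most $k^{|J_x|}$ critical points
is $y^x$. For $i\in J_x$, the number $y^x_i$ lies in exactly one of the $M$
intervals, and so determines $x_i$. Since $k\le2M$,
\[
|T'|\le\sum_{J\subseteq[n],\,|J|>n/2}(2M)^{n-|J|}k^{|J|}\le2^n(2kM)^{n/2}.
\]
With~\eqref{eq:large}, this gives $|Z|\le4M(8e^2kM)^{n/2}$. As $8e^2<60$, we
have contradicted the hypothesis.
\end{proof}

\subsection{Separating MA from AM}

\begin{proof}[Proof of Theorem~\ref{thm:promise}]
Let $\sigma=n^{-8/k}/(8k)$, so that $s\le\sigma n$. Write
$\mathrm{acc}_\pi(\p)$ for the probability that the verifier accepts the proof
$\pi$ on input $\p$.

We turn each proof $\pi$ into a test. Given counts $K\in\N^n$, reject unless
\begin{equation}\label{eq:window}
\big|\norm{K}_1-3\sigma n/2\big|\le\sigma n/(32M).
\end{equation}
If this holds, then $\norm{K}_1\ge s$. List the multiset with counts $K$ in
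uniformly random order, and run the verifier with proof $\pi$ on the first $s$
entries. Let $\varphi_\pi(K)$ be the probability that this procedure accepts,
and let $f_\pi(x)=\E_{\sigma x}\varphi_\pi$. For $K\sim\Poi(\sigma x)$,
conditionally on $\norm{K}_1$, the list consists of independent samples from
$x/\norm{x}_1$. Hence
\begin{equation}\label{eq:factor}
f_\pi(x)=\Pr_{K\sim\Poi(\sigma x)}[\text{\eqref{eq:window} holds}]
\cdot\mathrm{acc}_\pi(x/\norm{x}_1).
\end{equation}
Our hypotheses give $\sigma n\ge n^{3/8}/8$ and $M^2\le n^{1/4}$. For
$x\in[1,2]^n$ and large $n_0$, Chebyshev's inequality thus yields
\begin{equation}\label{eq:cheb}
\Pr\Big[\big|\norm{K}_1-\sigma\norm{x}_1\big|>\frac{\sigma n}{32M}\Big]
\le\frac{2048M^2}{\sigma n}\le\frac1{10}.
\end{equation}

By completeness, there are a proof $\pi$ and a set $Z\subseteq\Gamma$ with
$|Z|\ge2^{-\ell}|\Gamma|$ such that $\mathrm{acc}_\pi(x/\norm{x}_1)\ge2/3$ for
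all $x\in Z$. These vectors have $\norm{x}_1=3n/2$. By~\eqref{eq:factor}
and~\eqref{eq:cheb}, $f_\pi\ge\frac9{10}\cdot\frac23=\frac35$ on $Z$.

Suppose that $|Z|>4M(60kM)^{n/2}$. Let $y$ be the point given by
Lemma~\ref{lem:round}, and let $\p=y/\norm{y}_1$. Both factors
in~\eqref{eq:factor} are at least $1/2$ at $y$. In particular
$\mathrm{acc}_\pi(\p)\ge1/2$ and, by~\eqref{eq:cheb},
$\big|\norm{y}_1-3n/2\big|\le n/(16M)$. For every $i$, it follows that
\[
\Big|\frac{3n}2\,\p_i-y_i\Big|
=\frac{y_i}{\norm{y}_1}\,\Big|\frac{3n}2-\norm{y}_1\Big|\le\frac1{8M}.
\]
Thus $n\p_i\in[1/2,3/2]$. At least half of the $y_i$ are at distance $1/(2M)$
from $A$, so
\[
\frac1n\sum_{i=1}^n\dist(n\p_i,\Lambda)
\ge\frac23\Big(\frac1{4M}-\frac1{8M}\Big)=\frac1{12M}.
\]
Hence $\p\in\cN_{n,M}$, which contradicts soundness.

We conclude that $2^{-\ell}|\Gamma|\le4M(60kM)^{n/2}$. The number $|\Gamma|$ is
the largest of at most $(n+1)^M$ multinomial coefficients that sum to $M^n$, so
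$|\Gamma|\ge M^n/(n+1)^M$. Therefore
\[
\ell\ge\frac n2\log_2\frac M{60k}-\log_2(4M)-M\log_2(n+1)
\ge\frac n2\log_2\frac M{64k},
\]
where the last step uses $M\le n^{1/8}$ and $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Take $M=256k$ and $\eps=1/(24M)$, so that the bound on the proof length in
Theorem~\ref{thm:lb} equals $n$. For the first part, let
$k=\max\{16,\lceil9/\gamma\rceil\}$. Then $n^{1-8/k}/(8k)\ge n^{1-\gamma}$ for
large $n$. For the second part, let $k$ be the power of two in
$[\log_2n,2\log_2n)$. Then $M$ divides $n$, and
$n^{1-8/k}/(8k)\ge n/(2^{11}k)=\Omega(n/\log n)$. Members of $\cS_{n,M}$ have
all probabilities at most $4/(3n)$, so Theorem~\ref{thm:ub} provides the AM
protocol in both cases.
\end{proof}

\subsection{Entropy and distance to uniformity}

We show that a verifier for either quantity, run on a constant number of
mixtures of $\p$ with known distributions, distinguishes the staircase property
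from the set $\cN_{n,M}$.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Up to an additive term depending only on $n$, the quantity to be verified is
$\Phi(\p)=\frac1n\sum_i\omega(n\p_i)$. Here $\omega(z)=-z\ln z$ for the entropy,
and $\omega(z)=|z-1|/2$ for the distance to uniformity.

We first claim that the functions $1$, $z$, and $\omega(uz+v)$, with $u,v\ge0$
and $u+v\le2$, span a dense subspace of $C[1/2,3/2]$. For the distance, we have
$\omega(z/t)=|z-t|/(2t)$ for $t\in[1/2,3/2]$, so the span contains all
continuous piecewise linear functions. For the entropy and $u\in[0,1]$, we have
the uniformly convergent expansion
\[
\omega(uz+1-u)=-u(z-1)-\sum_{j\ge2}\frac{(-u)^j(z-1)^j}{j(j-1)} .
\]
Consider a finite signed measure on $[1/2,3/2]$ that annihilates the span.
Comparing coefficients of $u$ shows that it annihilates every power of $z-1$, so
it is zero by the Weierstrass theorem. The claim follows by the Hahn--Banach
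theorem.

Fix $k=\max\{16,\lceil9/\gamma\rceil\}$ and $M=256k$. By the claim, there are an
affine function $\lambda$ and finitely many triples $(c_j,u_j,v_j)$,
$1\le j\le r$, depending only on $\gamma$ and $\omega$, such that
\begin{equation}\label{eq:dense}
\Big|\dist(z,\Lambda)-\lambda(z)-\sum_{j=1}^rc_j\,\omega(u_jz+v_j)\Big|
\le\frac1{48M}\qquad\text{for all }z\in[1/2,3/2].
\end{equation}
Let $m$ be a multiple of $M$ in $[n/3,n/2]$. For a distribution $\p$ on $[m]$,
put
\[
\Phi_j(\p)=\frac1m\sum_{i=1}^m\omega(u_jm\p_i+v_j).
\]
This takes a single value $\theta_j$ on $\cS_{m,M}$. Average~\eqref{eq:dense}
over the points $z=m\p_i$, once for $\p\in\cN_{m,M}$ and once for a member of
$\cS_{m,M}$, and subtract. The affine terms cancel, and we find
\[
\sum_{j=1}^rc_j\big(\Phi_j(\p)-\theta_j\big)
\ge\frac1{12M}-\frac2{48M}=\frac1{24M}.
\]
So each $\p\in\cN_{m,M}$ has $|\Phi_j(\p)-\theta_j|\ge\kappa$ for some $j$,
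where $\kappa=1/\big(24M(1+\sum_j|c_j|)\big)$. Set $\eps=\kappa/3$.

Define a distribution $\p^{(j)}$ on $[n]$ by giving mass $(u_jm\p_i+v_j)/n$ to
each $i\le m$, and spreading the remaining mass $1-m(u_j+v_j)/n\ge0$ evenly over
the other elements. This is a mixture, with known weights, of $\p$ and two known
distributions. A sample from it therefore costs at most one sample from $\p$.
Furthermore, $\Phi(\p^{(j)})$ equals $\frac mn\Phi_j(\p)$ plus a term that does
not depend on $\p$. It thus takes a known value $\theta'_j$ on $\cS_{m,M}$, and
each $\p\in\cN_{m,M}$ has $|\Phi(\p^{(j)})-\theta'_j|\ge\eps$ for some $j$.

Now take a verifier for $\Phi$ with accuracy $\eps$, proof length $\ell$, and
$s<n^{1-\gamma}$ samples. Ask Merlin for a proof of each of the $r$ claims
$\Phi(\p^{(j)})=\theta'_j$. Check each proof $O(\log(2r))$ times on fresh
samples and take the majority, which reduces its error to $1/(3r)$. Accept if
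all $r$ claims pass. The resulting verifier is complete on $\cS_{m,M}$ and sound
on $\cN_{m,M}$. It has proof length $r\ell$ and takes $O(r\log(2r))\,s$ samples.
Since $8/k<\gamma$, this is at most $m^{1-8/k}/(8k)$ for large $n$.
Theorem~\ref{thm:promise} gives $r\ell\ge m\ge n/3$, so we may take
$c=1/(3r)$.
\end{proof}

\begin{remark}
The distance in our lower bounds shrinks as the exponent approaches $1$, because
the count in Lemma~\ref{lem:round} needs more levels than the degree of the
polynomial. We do not prove a bound of $n^{1-o(1)}$ at one fixed distance. Also,
Theorem~\ref{thm:entropy} concerns two-sided claims, and does not say whether it
is the upper or the lower bound on the entropy that is hard to certify. It would
be interesting to know whether verifying the entropy to a fixed constant
accuracy has MA cost $\Omega(n/\log n)$.
\end{remark}

\end{document}
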